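\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\e}{\varepsilon}

\begin{document}
\title[Rough singular integrals and their commutators]
{The sharp range for rough singular integrals in higher dimensions and their commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_\Omega$ be a homogeneous singular integral on $\R^n$ whose kernel satisfies the Grafakos--Stefanov condition with logarithmic power $\beta$. Up to endpoints, we find the range of its $L^p$ boundedness for all $\beta>1$ when $n=3$, and for $\beta\ge n(n-1)/(2n-1)$ when $n\ge4$. The commutators of order $m$ with $BMO$ functions have the same range if $\beta>m+1$, and may be unbounded on every $L^p$ if $\beta<m+1$. As applications, we characterize $BMO$ by these commutators and show that the Coifman--Rochberg--Weiss theorem fails for kernels in $L\log L$.
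\end{abstract}

\maketitle

\section{Introduction}
Let $n\ge2$ and let $\Omega\in L^1(\Sp)$ have mean value zero. The singular integral with kernel $\Omega$ is
\[
T_\Omega f(x)={\rm p.v.}\int_{\R^n}\frac{\Omega(y/|y|)}{|y|^n}f(x-y)\,dy .
\]
For a linear operator $T$ and a symbol $b$, the commutators are defined by $T_b^0=T$ and $T_b^mf=bT_b^{m-1}f-T_b^{m-1}(bf)$. We write $T^m_{\Omega,b}$ when $T=T_\Omega$.

Since the work of Coifman, Rochberg and Weiss \cite{CRW}, a basic question has been for which kernels the $L^p$ boundedness of $[b,T_\Omega]$ is equivalent to $b\in BMO$. Guo, Lian and Wu \cite{GLW} and Lerner, Ombrosi and Rivera-R\'ios \cite{LOR} removed smoothness from the necessity of $BMO$, and Hyt\"onen \cite{Hy} proved necessity for every nonzero $\Omega\in L^1(\Sp)$. What remains is sufficiency. Two size conditions have been used there. One is $\Omega\in L(\log L)^\beta$. The other is the weaker condition $\Omega\in GS_\beta$ of Grafakos and Stefanov \cite{GS}:
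\[
\|\Omega\|_{GS_\beta}:=\sup_{\xi\in\Sp}\int_{\Sp}|\Omega(v)|\log^\beta\frac{e}{|v\cdot\xi|}\,dv<\infty,\qquad \beta\ge1 .
\]
We look for the sharp form of these conditions. With $p^*=\max\{p,p'\}$, the known results leave the following gaps.
\begin{enumerate}
\item For $\Omega\in GS_\beta$ with $\beta>1$, Fan, Guo and Pan \cite{FGP} proved that $T_\Omega$ is bounded on $L^p$ if $p^*<2\beta$. Counterexamples are due to Grafakos, Honz\'ik and Ryabogin \cite{GHR} for $\beta<2$ and $p^*>2\beta/(2-\beta)$, and to Honz\'ik \cite{Ho} for $p^*>3\beta$ in the plane.
\item For $[b,T_\Omega]$, Chen and Ding \cite{CD} obtained the smaller range $p^*<\beta$, provided $\beta>2$. Hu \cite{Hu} obtained all $p$ for $\Omega\in L(\log L)^2$, while $L\log L$ suffices for $T_\Omega$ itself \cite{CZ}. One would like to know which of these two losses is caused by the symbol.
\end{enumerate}

Throughout the paper $1<p<\infty$, and
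\[
n'=\frac n{n-1},\qquad q=n'+1=\frac{2n-1}{n-1},\qquad
P_n(\beta)=\begin{cases}2\beta/(2-\beta),&1<\beta\le \frac{2n}{2n-1},\\ q\beta,&\beta\ge\frac{2n}{2n-1}.\end{cases}
\]

\begin{theorem}\label{main1}
Let $n\ge3$ and $\beta>1$. If $n\ge4$, assume also that $\beta\ge n/q$.
\begin{enumerate}[(i)]
\item If $p^*<P_n(\beta)$, then $T_\Omega$ is bounded on $L^p(\R^n)$ for every $\Omega\in GS_\beta$.
\item If $p^*>P_n(\beta)$, this fails for some even $\Omega\in GS_\beta$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{main2}
Let $n\ge2$ and $m\ge1$.
\begin{enumerate}[(i)]
\item Let $\beta>m+1$. If $n\ge5$, assume also that $\beta\ge n/q$. If $p^*<q\beta$, then $T^m_{\Omega,b}$ is bounded on $L^p(\R^n)$ for all $\Omega\in GS_\beta$ and $b\in BMO$. This fails if $p^*>q\beta$.
\item If $1\le\beta<m+1$, there are $\Omega\in L(\log L)^\beta\subset GS_\beta$ and a real $b\in BMO$ such that $T^m_{\Omega,b}$ is bounded on no $L^p(\R^n)$.
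\end{enumerate}
\end{theorem}

Thus the critical exponent depends on the dimension. In $\R^3$ it is $5\beta/2$ for $\beta\ge6/5$. Each commutation costs one logarithm, but it does not shorten the range of $p$.

Two cases are left open. We do not treat the endpoints $p^*=P_n(\beta)$ and $\beta=m+1$. For $n\ge4$ and $m+1<\beta<n/q$ (note that $n/q<n/2$), Theorem \ref{commutator} gives a range strictly larger than $p^*<2\beta$, but it does not reach the counterexamples.

In Section 2 we prove a structure theorem for sums of averages along finitely many directions. It rests on an incidence estimate of Szemer\'edi--Trotter type which needs no separation between the directions at polynomial scales. In Section 3 we show that such a sum splits into nearly independent blocks on the sets where a $BMO$ function is large, and we deduce the upper bounds. Section 4 contains the examples and the applications.

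\section{The structure and technique theorems for directional averages}

Fix $\beta>1$ and a constant $C_0$, and let $N$ be a large integer. We write $A\lessapprox B$ if $A\le C_\e N^\e B$ for every $\e>0$. Unit vectors $v_1,\dots,v_M$ are called \emph{admissible} if $M\le2N^\beta$, any $n$ of them are linearly independent, and
\begin{equation}\label{adm}
\#\{i:|v_i\cdot\xi|\le2^{-t}\}\le C_0(N/t)^\beta\log N\qquad(\xi\in\Sp,\ 1\le t\le N).
\end{equation}
Subfamilies of an admissible family are admissible.

Fix $\psi\in C_c^\infty(1/2,2)$ with $\sum_{l\in\Z}2^lt\,\psi(2^lt)=1$ for $t>0$. Fix a Schwartz function $\Phi$ with $\widehat\Phi=1$ on $B(0,1)$ and $\widehat\Phi=0$ off $B(0,2)$. Let $\omega(x)=c(1+|x|)^{-n-1}$ have integral one. The $L^1$-normalized dilates of these functions are $\Phi_\rho$ and $\omega_\rho$. Put
\begin{gather*}
A_vf(x)=\int f(x-tv)\psi(t)\,dt,\qquad A_v^+f(x)=\frac16\int_{-3}^3f(x+tv)\,dt,\\
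\Delta_Nf=(\Phi_{2^{-2N}}-\Phi_{2^{-N}})*f,
\end{gather*}
and abbreviate $A_{v_i}$, $A^+_{v_i}$ to $A_i$, $A_i^+$. Finally, let
\[
\nu=\max\{0,n-1-n'\},\qquad p_n=\max\{q+\nu,2n'\}.
\]
Thus $p_2=4$, $p_n=n$ for $n\ge3$, and $\nu\ge2-n'$. Set $\Gamma(p)=q/p^*$ for $p^*\ge p_n$. For $2\le p^*\le p_n$, extend $\Gamma$ as an affine function of $1/p^*$ with $\Gamma(2)=1$. For $n\le3$ this extension is $1/2+1/p^*$. In every dimension $\Gamma(p)>2/p^*$ if $p\ne2$.

\begin{theorem}[Structure, directional averages]\label{structure}
Let $v_1,\dots,v_M$ be admissible and $|c_i|\le1$. Then $V=\sum_ic_iA_i\Delta_N$ satisfies
\[
\|V\|_{L^p\to L^p}\lessapprox M^{1-\Gamma(p)}.
\]
\end{theorem}

We use three known results.

\medskip
{\bf Theorem A} (cutting lemma, \cite{CF}).\quad{\it Given $h$ hyperplanes in $\R^d$ and $D>1$, one can cover $\R^d$ by $O_d(D^d)$ possibly unbounded simplices, the interior of each of which meets at most $h/D$ of the hyperplanes.}

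\medskip
{\bf Theorem B} (multilinear Kakeya inequality, \cite{Gu,CV}).\quad{\it Let $u_i$ be finitely many unit vectors. Let $Z_i$ be a union of lines parallel to $u_i$, with a compact cross-section of $(n-1)$-dimensional measure $z_i$. Then
\[
\int_{\R^n}\Big(\sum_{i_1,\dots,i_n}\chi_{Z_{i_1}}\cdots\chi_{Z_{i_n}}|\det(u_{i_1},\dots,u_{i_n})|\Big)^{1/(n-1)}dx\le C_n\Big(\sum_iz_i\Big)^{n'}.
\]}

This is usually stated for tubes of equal radius. The form above follows by covering the cross-sections with small balls.

\medskip
{\bf Theorem C} (Di Plinio--Parissis \cite{DP}).\quad{\it For every finite $S\subset\Sp$ and $\e>0$,
\[
\big\|\max_{v\in S}A_v^+|f|\big\|_2^2\le C_\e(\#S)^{2-n'+\e}\|f\|_2^2 .
\]}

In the rest of this section $\e>0$ is small and fixed, and $N$ is large in terms of $\e$. Implicit constants may depend on $\e$, but the $C$ in $N^{C\e}$ does not. We set
\[
K=\lceil\log^2N\rceil,\qquad \tau=2^{-N/(2K+4)},\qquad\eta=\tau^{1/(8n)}.
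\]
Both $\tau$ and $\eta$ are smaller than any fixed negative power of $N$. By \eqref{adm}, there is $1\le\Lambda\lesssim(\log N)^{2\beta+1}$ with
\begin{equation}\label{overlap}
\#\{i:|v_i\cdot\xi|\le\eta|\xi|\}\le\Lambda\qquad(\xi\ne0).
\end{equation}

Let $c_0=n!/(2n^n)$. Given $B\in SL(n,\R)$, write $u_i=Bv_i/|Bv_i|$. A set $I$ of indices is \emph{$B$-transversal} if
\[
\sum_{i_1,\dots,i_n\in I}|\det(u_{i_1},\dots,u_{i_n})|\ge c_0|I|^n .
\]
The first proposition says that few matrices suffice to make a large part of every set transversal. It combines a broad--narrow argument in the spirit of \cite{BG} with Forster's isotropic position \cite{Fo}.

\begin{proposition}[Technique, choice of coordinates]\label{shapes}
Let $P_0$ be a set of $\mu$ indices and let $r\ge N^{2\e}$. There is a collection $\mathcal F$ of pairs $(P,B)$, with $P\subset P_0$, $|P|\ge N^{-\e}r$, $B\in SL(n,\R)$ and $\|B\|\le\eta^{-2}$, such that
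\begin{equation}\label{count}
\sum_{(P,B)\in\mathcal F}|P|^{n-1}\lesssim N^\e\mu^{n-1}
\end{equation}
and the following holds. Every subset of $P_0$ with at least $r$ elements contains, for some $(P,B)\in\mathcal F$, a $B$-transversal set $I\subset P$ with $|I|\ge N^{-\e}r$.
\end{proposition}

\begin{proof}
Let $c=c(n)$ be small and $D=D(\e,n,\beta)$ be large. Consider $P\subset P_0$ with $|P|\ge N^{-\e}r$. Apply Theorem A, with parameter $2D$, to the traces of the hyperplanes $v_i^\perp$, $i\in P$, on each facet of $[-1,1]^n$, and triangulate. This covers $\R^n$ by at most $C_1D^{n-1}$ closed simplicial cones $\Sigma$, where $C_1=C_1(n)$. We call
\[
P_\Sigma=\{i\in P:v_i^\perp\cap\Sigma\ne\{0\}\}
\]
a child of $P$. A hyperplane which meets $\Sigma\setminus\{0\}$ but not its interior contains a generator of $\Sigma$, and there are at most $n(n-1)$ such hyperplanes. Hence $|P_\Sigma|\le|P|/D$.

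Starting from $P_0$, and keeping only sets with at least $N^{-\e}r$ elements, we get a tree. Its $j$-th generation has at most $(C_1D^{n-1})^j$ nodes, each of size at most $\mu D^{-j}$, so $j\le\log M/\log D$. For large $D$, the sum of $|P|^{n-1}$ over the nodes is therefore $O(N^\e\mu^{n-1})$.

Say that $I\subset P$ is \emph{broad} in $P$ if $|I|\ge N^{-\e}r$ and $|I\cap P_\Sigma|\le c|I|$ for every child. Given a set with at least $r$ elements, pass to its intersection with a child as long as some child contains more than the fraction $c$ of it. Since $c^{\log M/\log D}\ge N^{-\e}$, we end with a set that is broad in some node. It remains to find, for each node $P$, a number $O_D(1)$ of matrices such that each broad set is transversal for one of them.

Divide $P$ into $O_D(1)$ classes $\mathcal C$ according to the signs ($+$, $-$ or $0$) of $v_i\cdot\xi$ at all generators $\xi$ of the cones. If $I$ is broad, then for every $B$
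\begin{equation}\label{diam}
\sum_{\mathcal C}|I\cap\mathcal C|\operatorname{diam}\{u_i:i\in\mathcal C\}\le\pi c|I| .
\end{equation}
Indeed, a uniformly random hyperplane $\zeta^\perp$ strictly separates $u_i$ and $u_j$ with probability at least $|u_i-u_j|/\pi$. Suppose it separates two members of $\mathcal C$, and let $B^T\zeta\in\Sigma$. Then the signs of $\mathcal C$ at the generators of $\Sigma$ are neither all $+$ nor all $-$, so $\mathcal C\subset P_\Sigma$. Thus the classes split by $\zeta^\perp$ contain at most $c|I|$ elements of $I$. Averaging in $\zeta$ gives \eqref{diam}.

Next, sort the broad sets into $O_D(1)$ types, so that the vectors $(|I\cap\mathcal C|/|I|)_{\mathcal C}$ of two sets of one type differ by at most $c$ in $\ell^1$. Choose one set $I'$ of each type and consider $F(B)=\sum_{i\in I'}\log|Bv_i|$ on $SL(n,\R)$. We always have $|Bv_i|\ge\|B\|^{1-n}$. By \eqref{overlap}, $|Bv_i|\ge\eta\|B\|$ with at most $\Lambda$ exceptions. Since $|I'|\ge N^\e\ge2n\Lambda$,
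\[
F(B)\ge\tfrac12|I'|\log\|B\|+|I'|\log\eta .
\]
As $F({\rm Id})=0$, there is a minimizer $B$, and $\|B\|\le\eta^{-2}$. The first variation gives $\sum_{i\in I'}u_i\otimes u_i=(|I'|/n)\,{\rm Id}$. By the Cauchy--Binet formula, the mean of $\det(u_{i_1},\dots,u_{i_n})^2$ over $(I')^n$ is $2c_0$.

If $I$ has the type of $I'$, then by \eqref{diam} we can couple uniformly random $i\in I$ and $i'\in I'$ so that $\mathbb E|u_i-u_{i'}|\le(\pi+2)c$. For small $c$ the mean of $\det^2$ over $I^n$ is then at least $c_0$, and $I$ is $B$-transversal.
\end{proof}

The next proposition is the incidence estimate. The idea of thickening a configuration until an $L^2$ bound for its high frequencies becomes efficient is due to Guth, Solomon and Wang \cite{GSW}. Here the thickening is done by a stopping time, separately in each system of coordinates.

\begin{proposition}[Technique, rich points]\label{rich}
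Let $P_0$ be a set of $\mu$ indices. For $i\in P_0$, let $Z_i$ be a closed union of lines parallel to $v_i$ whose density in every ball of radius $\tau$ is at most $\sigma\le1$. Suppose that $r\ge N^{2\e}$ and $\mu\sigma^{1-\e}\le N^{-2\e}r$. Then for every unit cube $Q$,
\[
\Big|\Big\{x\in Q:\sum_{i\in P_0}\chi_{Z_i}(x)\ge r\Big\}\Big|\lesssim N^{C\e}(\mu/r)^\nu r^{-q}(\mu\sigma^{1-\e})^{n'}.
\]
\end{proposition}

\begin{proof}
Put $r_1=N^{-\e}r$ and fix $(P,B)\in\mathcal F$. Let $X$ be the set of $x\in Q$ for which $\{i\in P:x\in Z_i\}$ contains a $B$-transversal set $I(x)$ with at least $r_1$ elements. Let $\kappa=C_2|P|\sigma^{1-\e}/r_1$ with a large constant $C_2$, so that $\kappa<1$. We claim that
\begin{equation}\label{oneshape}
|X|\lesssim\Lambda\kappa^{n'}/r_1 .
\end{equation}
This suffices, because \eqref{count} and $r_1\le|P|\le\mu$ give $\sum_{\mathcal F}|P|^{n'}\lesssim N^{C\e}(\mu/r)^\nu\mu^{n'}$.

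Let $E(x,t)=\{y:|B(y-x)|\le t\}$, and let $z_i(x,t)$ be the density of $Z_i$ in $E(x,t)$. With $w=\tau\eta^{-2}$ we have $B(x,\tau)\subset E(x,w)\subset B(x,\tau^{3/4})$. In particular $z_i(x,t)\lesssim\sigma$ for $t\ge w$. Define
\[
G_i(x)=\min\Big\{1,\ \kappa^{-1}\sup_{t\le2w}z_i(x,t)\Big\},\qquad G=\sum_{i\in P}G_i .
\]
By the maximal theorem on $L^{1/(1-\e)}$, the mean of $G_i$ over any $E(x,w)$ is $O(\sigma^{1-\e}/\kappa)$. So if $\phi$ is the normalized indicator of $B(0,\tau^{1/2})$, then
\begin{equation}\label{low}
G*\phi\lesssim r_1/C_2 .
\end{equation}

Take a Schwartz function $\Psi\ge\chi_{3Q}$, adapted to $Q$, with spectrum in the unit ball. Since $G_i$ is constant along $v_i$, the spectrum of $\Psi G_i$ lies in $\{|\xi\cdot v_i|\le1\}$. Where $|\xi|\ge1/\eta$, these slabs overlap at most $\Lambda$ times. Where $|\xi|<1/\eta$, we have $|1-\widehat\phi(\xi)|\lesssim\tau^{1/4}$. By Plancherel's theorem, $G_i^2\le G_i$ and \eqref{low},
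\[
\|\Psi G-(\Psi G)*\phi\|_2^2\lesssim(\Lambda+M\tau^{1/2})\int\Psi^2G\lesssim\Lambda r_1 .
\]
Put $c_1=c_0/(2n)$ and $O=\{y\in3Q:G(y)\ge2^{-n}c_1r_1\}$. If $C_2$ is large, \eqref{low} and Chebyshev's inequality yield $|O|\lesssim\Lambda/r_1$.

The function $t\mapsto\sum_{i\in P}\min\{1,z_i(x,t)/\kappa\}$ is continuous and is less than $c_1r_1$ at $t=w$. For almost every $x\in X$ its limit at $0$ is at least $r_1$. Choose $t=t(x)<w$ at which it equals $c_1r_1$. Then $E(x,t)\subset O$, since $E(x,t)\subset E(y,2t)$ for $y\in E(x,t)$.

At most $c_1r_1$ indices satisfy $z_i(x,t)\ge\kappa$, and we discard them. The others satisfy $\sum z_i(x,t)\le\kappa r_1$. For every $y\in X$, the sum of $|\det|$ over the tuples in $I(y)^n$ that avoid the discarded indices is at least $c_0r_1^n/2$. After the change of variables $B$, the lines of $Z_i$ that meet $E(x,t/2)$ have a cross-section of measure $O(z_i(x,t)t^{n-1})$. Theorem B gives
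\[
r_1^{n'}|X\cap E(x,t/2)|\lesssim(\kappa r_1t^{n-1})^{n'},\quad\text{that is,}\quad|X\cap E(x,t/2)|\lesssim\kappa^{n'}t^n .
\]
By Vitali's lemma there are disjoint sets $E(x,t(x)/10)\subset O$ whose fivefold dilates cover almost all of $X$. Hence $|X|\lesssim\kappa^{n'}|O|$, which proves \eqref{oneshape}.
\end{proof}

\begin{proposition}[Technique, large scales]\label{coarse}
Let $g_i\ge0$, $\sum_ig_i^2\le1$ and $\sum_i\|g_i\|_2^2\le u$. Let $X(\mu,\sigma)$ be the set where $(A_i^+g_i)^2\ge\sigma$ for at least $\mu$ indices, $1\le\mu\le M$. Then
\[
\mu\sigma|X(\mu,\sigma)|\le u,\qquad(\mu\sigma)^{n'}|X(\mu,\sigma)|\lessapprox(M/\mu)^{2-n'}u .
\]
\end{proposition}

\begin{proof}
The first bound holds because $A_i^+$ is a contraction on $L^2$. For the second we may therefore assume $1/\mu<\sigma\le1$. Let $t$ run over the $O(\log N)$ dyadic numbers in $(\sigma^{1/2}/2,1]$, and let $h_{i,t}$ be the indicator of $\{t/2<g_i\le t\}$. Then $\sum_ih_{i,t}\le4t^{-2}$ and $\sum_i\|h_{i,t}\|_1\le4t^{-2}u$.

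Choose a uniformly random set $S$ of $\lceil Mt^2\rceil$ indices, and put $\theta=|S|/M\sim t^2$. We have
\[
\mathbb E\Big\|\sum_{i\in S}h_{i,t}\Big\|_2^2\le\theta^2\Big\|\sum_ih_{i,t}\Big\|_2^2+\theta\sum_i\|h_{i,t}\|_1\lesssim u .
\]
Jensen's inequality and the dual form of Theorem C give
\[
\theta^2\Big\|\sum_iA_i^+h_{i,t}\Big\|_2^2\le\mathbb E\Big\|\sum_{i\in S}A_i^+h_{i,t}\Big\|_2^2\lessapprox(Mt^2)^{2-n'}u .
\]
Consequently $F=\sum_t\sum_itA_i^+h_{i,t}$ satisfies $\|F\|_2^2\lessapprox M^{2-n'}\sigma^{1-n'}u$. Since $g_i\le\sigma^{1/2}/2+\sum_tth_{i,t}$, we have $F\ge\mu\sigma^{1/2}/2$ on $X(\mu,\sigma)$. Chebyshev's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
\emph{Step 1: reductions.} Let $S_i$ have multiplier $\varphi(2^{-N/2}\xi\cdot v_i)$, where $\varphi\in C_c^\infty(-2,2)$ equals $1$ on $[-1,1]$. On every $L^p$, $A_i-A_iS_i$ has norm $O(2^{-N})$. We may thus replace $Vf$ by $\sum_if_i$, where
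\[
h_i=S_i\Delta_Nf,\qquad f_i=c_iA_ih_i .
\]
The spectra of $h_i$ and $f_i$ lie in $\{|\xi|\ge2^N,\ |\xi\cdot v_i|\le2^{N/2+1}\}$. By \eqref{overlap}, the $2^{N/2}$-neighbourhoods of these sets overlap at most $\Lambda$ times. So $\sum_i\|h_i\|_2^2\lesssim\Lambda\|f\|_2^2$, and the operator has norm $O(\Lambda)$ on $L^2$. Its norm on $L^\infty$ is $O(M)$. By interpolation and duality, it is enough to prove that
\begin{equation}\label{rwt}
s^{p_n}\Big|\Big\{\Big|\sum_if_i\Big|>s\Big\}\Big|\lessapprox M^{p_n-q}|U|\qquad\text{if }|f|\le\chi_U .
\end{equation}
In view of the $L^2$ bound we may assume $s\ge1$.

Let $L=2(1+\log_2M)$ and suppose that $|\sum_if_i(x)|>s$. There is a power of two $r\le M$ such that at least $r$ of the numbers $|f_i(x)|$ are at least $a=s/(Lr)$, since otherwise their sum is at most $s/2$. Take the smallest such $r$. For the same reason, the $r-1$ largest numbers add up to at most $s/2$. Hence
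\begin{equation}\label{robust}
\Big|\sum_{i\notin J}f_i(x)\Big|\ge ar\qquad\text{whenever }|J|<r .
\end{equation}
Fix $r$, and let $X$ be the corresponding set of points. We may assume $a\lesssim1$, because $|f_i|\lesssim1$. We shall show that
\begin{equation}\label{goal}
|X|\lesssim N^{C\e}(M/r)^\nu r^{-q}a^{-2n'}|U| .
\end{equation}
This implies \eqref{rwt}, as $s=Lar$, $p_n\ge q+\nu$ and $p_n\ge2n'$. If $r\le N^{3\e}$, then \eqref{goal} follows from $|X|\le a^{-2}\sum_i\|f_i\|_2^2$. So let $r':=N^{-\e}r\ge N^{2\e}$.

\emph{Step 2: local energies.} Let $w_k=\tau^{K+1-k}$ for $0\le k\le K$. Thus $w_0=2^{-N/2}/\tau$ and $w_K=\tau$. We have
\begin{equation}\label{locL2}
\sum_i|h_i|^2*\omega_{w_k}\le C\Lambda .
\end{equation}
To see this, it suffices to bound the mean of $\sum_i|h_i|^2$ over a ball of radius $w_k$. The part of $f$ in the doubled ball is handled by the $L^2$ bound, and the rest contributes $O(\tau)$ to each $h_i$. Put
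\[
g_{i,k}=\big(|h_i|^2*\omega_{w_k}/(C\Lambda)\big)^{1/2},\qquad d_{i,k}=(A_i^+g_{i,k})^2\le1 .
\]
By \eqref{locL2}, Proposition \ref{coarse} applies to the $g_{i,k}$ with $u\lesssim|U|$. The values of $d_{i,k}$ at points within distance $O(w_k)$ are comparable. Also, by the definition of $f_i$ and Minkowski's inequality,
\begin{equation}\label{mink}
\sup_{|t|\le1}|f_i(x+tv_i)|\lesssim A_i^+|h_i|(x),\qquad(A_i^+|h_i|)^2*\omega_{w_k}\lesssim\Lambda d_{i,k}.
\end{equation}

\emph{Step 3: a stable pair of scales.} Suppose $|f_i(x)|\ge a$. Since $a\ge1/(LM)$ and $|\nabla f_i|\lesssim2^{2N}$, \eqref{mink} shows that the numbers $L_k=\log(e/d_{i,k}(x))$ lie in $[1,CN]$. As $(1+\e)^K>CN$, there is $k<K$ with $L_{k+1}\le(1+\e)L_k$. Choose $j\ge1$ with $(1+\e)^{j-1}\le L_{k+1}<(1+\e)^j$ and put $\sigma=\exp(1-(1+\e)^j)$. Then
\begin{equation}\label{stable}
|f_i(x)|\ge a,\qquad d_{i,k+1}(x)\ge\sigma,\qquad d_{i,k}(x)\le e\sigma^{1-2\e}.
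\end{equation}
There are $O(\log^3N)$ possible pairs $(k,\sigma)$. We may therefore fix one, and replace $X$ by the subset on which \eqref{stable} holds for at least $r'$ indices.

\emph{Step 4: one cube.} Tile $\R^n$ by closed cubes $Q$ of side $w_{k+1}$. Let $d_1^*(Q)\ge\dots\ge d_M^*(Q)$ be the rearrangement of the numbers $\sup_Qd_{i,k+1}$, and set
\[
H(Q)=\max_{r'\le j\le M}(j/r')^{\nu/n'}\,j\,d_j^*(Q)^{1-3\e}.
\]
We claim that
\begin{equation}\label{cube}
|X\cap Q|\lesssim N^{C\e}r^{-q}\big(a^{-2}H(Q)\big)^{n'}|Q| .
\end{equation}
Assume that $Q$ meets $X$. Let $P_0=\{i:\sup_Qd_{i,k+1}\ge\sigma\}$ and $\mu=|P_0|$. Then $\mu\ge r'$ and $d_\mu^*(Q)\ge\sigma$. For $i\in P_0$ put
\[
F_i=\{x\in Q:|f_i(x)|\ge a,\ d_{i,k}(x)\le e\sigma^{1-2\e}\},\qquad Z_i=F_i+\R v_i .
\]
A ball of radius $w_k$ that meets $Z_i$ can be moved along $v_i$ until it meets $F_i$. By \eqref{mink}, the density of $Z_i$ in it is then at most $\sigma'=C\Lambda a^{-2}\sigma^{1-2\e}$. If $\mu(\sigma')^{1-\e}\le N^{-2\e}r'$, then $\sigma'\le1$, and \eqref{cube} follows from Proposition \ref{rich} after rescaling.

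Otherwise $a^{-2}H(Q)\gtrsim N^{-4\e}r$. Let $J$ consist of the $r-1$ indices with the largest $\sup_Qd_{i,k+1}$. Multiply $\sum_{i\notin J}f_i$ by a bump function adapted to $Q$ with spectrum in $B(0,1/w_{k+1})$, and use the overlap of the spectra. By \eqref{robust} and \eqref{mink},
\[
\frac{|X\cap Q|}{|Q|}\lesssim\frac{\Lambda^2}{a^2r^2}\sum_{j\ge r}d_j^*(Q)\lessapprox\frac1r\cdot\frac{a^{-2}H(Q)}r\lesssim\frac{N^{C\e}}r\Big(\frac{a^{-2}H(Q)}r\Big)^{n'}.
\]
This proves \eqref{cube}.

\emph{Step 5: summation.} A cube with $d_j^*(Q)\ge\lambda$ lies in the set $X(j,c\lambda)$ of Proposition \ref{coarse}. Summing over dyadic $j\le M$ and $\lambda\le1$, we get
\[
\sum_QH(Q)^{n'}|Q|\lesssim\sum_{j,\lambda}(j/r')^\nu(j\lambda^{1-3\e})^{n'}|X(j,c\lambda)| .
\]
Let $C_3=C_3(n,\beta)$ be large. By the first bound of Proposition \ref{coarse}, the terms with $\lambda<N^{-C_3}$ add up to $O(|U|)$, since $(1-3\e)n'-1\ge(n'-1)/2$. There are $O(\log^2N)$ other terms. By the second bound and $2-n'\le\nu$, each is $O(N^{C\e}(M/r)^\nu|U|)$. Together with \eqref{cube}, this proves \eqref{goal} and the theorem.
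\end{proof}

\section{The structure and technique theorems for commutators}

The earlier upper bounds are as follows.

\medskip
{\bf Theorem D} (cf. \cite{Hu,CD}).\quad{\it Let $b\in BMO$. If $\Omega\in L(\log L)^{m+1}$, then $T^m_{\Omega,b}$ is bounded on every $L^p$. If $\Omega\in GS_\beta$ with $\beta>2$, then $[b,T_\Omega]$ is bounded on $L^p$ for $p^*<\beta$.}

\medskip
The next theorem covers $T_\Omega$ and all its commutators.

\begin{theorem}[Structure, commutators]\label{commutator}
Let $n\ge2$, $m\ge0$, $\beta>m+1$ and $\Omega\in GS_\beta$. If $\beta\Gamma(p)>1$, then
\[
\|T^m_{\Omega,b}f\|_p\lesssim\|b\|_{BMO}^m\|f\|_p .
\]
\end{theorem}

Bounding the oscillation of $b$ by its size across $N$ scales would lose a factor $N^m$ in Theorem \ref{structure}. But $b$ is large only on exponentially small sets, and on such sets only directions close to a common hyperplane can interact.

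\begin{proposition}[Technique, small sets]\label{small}
Let $V$ be as in Theorem \ref{structure}, $p>2$, $1\le t\le N$ and $|Y|\le2^{-t}$. Then
\[
\|\chi_YV\|_{L^p\to L^p}+\|V\chi_Y\|_{L^p\to L^p}\lessapprox(N/t)^{\beta(1-\Gamma(p))}.
\]
\end{proposition}

\begin{proof}
By Theorem \ref{structure} we may assume $t\ge\log^2N$. By interpolation between exponents close to $p$, it is enough to prove
\begin{equation}\label{smallrwt}
|\langle Vf,g\rangle|\lessapprox(N/t)^{\beta(1-\Gamma(p))}|U|^{1/p}|X|^{1/p'}
\end{equation}
for $|f|\le\chi_U$, $|g|\le\chi_X$ and $\min\{|U|,|X|\}\le2^{-t}$. The left side is $O(M\min\{|U|,|X|\})$, so we may assume that $|U|$ and $|X|$ agree up to a factor $N^C$. Then $S=U\cup X$ has measure $O(N^C2^{-t})$. Let $\theta=N^{-D}$, where $D$ is large. Below, the exponent in $N^C$ does not depend on $D$.

Write $V=\sum_\alpha T_\alpha$, where $\alpha=(i,\rho)$, $\rho\in\{2^{-N},2^{-2N}\}$ and $T_\alpha f=\pm c_iA_i(\Phi_\rho*f)$. We call $v_i$ the direction of $\alpha$. Put
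\[
R_\alpha h(x)=\frac12\int_\R(\omega_\rho*h)(x+sv_i)e^{-|s|}ds,\qquad\mathcal T_\alpha=[-2,2]v_i+B(0,\theta^{-1/(n+1)}\rho).
\]
The $R_\alpha$ are convolutions with even probability densities, and $|T_\alpha h|\lesssim R_\alpha|h|$. The kernel of $T_\alpha$ has mass $O(\theta)$ outside $\mathcal T_\alpha$. Moreover,
\begin{equation}\label{harnack}
R_\alpha h(y)\ge\theta^2R_\alpha h(x)\qquad(h\ge0,\ y-x\in\mathcal T_\alpha).
\end{equation}
For a word $\mathbf w=(\alpha_1,\dots,\alpha_l)$, let $R_{\mathbf w}=R_{\alpha_1}\cdots R_{\alpha_l}$ and $\theta_l=\theta^{6l-5}$. Let $\mathcal D_k(y)$ be the set of all directions that occur in a word $\mathbf w$ of some length $l\le k$ with $R_{\mathbf w}\chi_S(y)>\theta_l$.

Put $\delta=2^{-t/(2\cdot3^n)}$ and $\delta_d=\delta^{3^d}$. The \emph{rank} of a nonempty set $\mathcal D$ of directions is the largest $d$ such that $d$ of its elements span a parallelotope of $d$-volume at least $\delta_d$. Fix one such tuple and let $H(\mathcal D)$ be its span. Suppose that $\mathcal D\subset\mathcal D'$ have the same rank $d<n$. Then every element of $\mathcal D'$ is within $\delta_{d+1}/\delta_d=\delta_d^2$ of $H(\mathcal D)$. By Cramer's rule, $H(\mathcal D')$ is then within $O(\delta)$ of $H(\mathcal D)$ in the Grassmannian.

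Call $y$ \emph{bad} if one of the following holds.
\begin{enumerate}[(a)]
\item For some $\alpha$ and some word $\mathbf w$ of length $l\le2n$, the function $h=R_{\mathbf w}\chi_S$ satisfies $h(y)>\theta_l$ and $R_\alpha h(y)\le\theta^4\theta_l$, while $R_\alpha\chi_S(y)>\theta^3$.
\item $\mathcal D_{2n}(y)$ has rank $n$.
\end{enumerate}
For (a), fix $\alpha=(i,\rho)$ and $\mathbf w$. Let $W=\{R_\alpha\chi_S>\theta^3,\ R_\alpha h\le\theta^4\theta_l\}$ and $W^+=W+[-1,1]v_i+B(0,\rho)$. The two inequalities that define $W$ persist on $W^+$ up to constants, and $R_\alpha\chi_{W^+}\gtrsim1$ on $W$. Hence
\[
\int_Wh\lesssim\int_{W^+}R_\alpha h\lesssim\theta^4\theta_l|W^+|\lesssim\theta\,\theta_l|S|,
\]
and $|W\cap\{h>\theta_l\}|\lesssim\theta|S|$.

For (b), use that the $R_\alpha$ commute. If $v_i$ occurs in $\mathbf w$, then $\{R_{\mathbf w}\chi_S>\theta_l\}$ lies in a union of lines parallel to $v_i$ with cross-section at most $|S|/\theta_l$. By the Loomis--Whitney inequality, $n$ such sets whose directions have determinant at least $\delta_n=2^{-t/2}$ intersect in measure
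\[
\lesssim\delta_n^{-1/(n-1)}(|S|/\theta_{2n})^{n'}\le\theta|S| .
\]
The last inequality holds for large $N$ because $t\ge\log^2N$. Altogether the bad set has measure $O(N^C\theta|S|)$. For large $D$ its contribution to \eqref{smallrwt} is acceptable, so we assume that $f$ and $g$ vanish on it.

Let $x$ be a good point. Call $\alpha$ \emph{active} at $x$ if $R_\alpha\chi_S(x)>\theta$. If $\alpha$ is not active, then $T_\alpha h(x)=O(\theta)$ for all $|h|\le\chi_S$. If $\alpha$ is active, its direction belongs to $\mathcal D_1(x)$. If in addition $y\in x+\mathcal T_\alpha$ is good, then \eqref{harnack} and the failure of (a) at $x$ and at $y$ give
\begin{equation}\label{interlace}
\mathcal D_k(x)\subset\mathcal D_{k+1}(y)\subset\mathcal D_{k+2}(x)\qquad(k\le2n-2).
\end{equation}

If nothing is active at $x$, then $Vf(x)=O(M\theta)$. Otherwise the ranks of $\mathcal D_1(x),\mathcal D_3(x),\dots,\mathcal D_{2n-1}(x)$ are nondecreasing and lie in $\{1,\dots,n-1\}$. So $\mathcal D_k(x)$ and $\mathcal D_{k+2}(x)$ have the same rank $d$ for some $k\le2n-3$. We treat the $O(1)$ pairs $(k,d)$ separately.

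Partition the Grassmannian of $d$-planes into cells $\mathcal C$ of diameter at most $\delta$ whose $C\delta$-neighbourhoods have bounded overlap. Let $X_{\mathcal C}$ be the set of our points $x$ with $H(\mathcal D_k(x))\in\mathcal C$. Let $U_{\mathcal C}$ be the set of $y$ such that $\mathcal D_{k+1}(y)$ has rank $d$ and $H(\mathcal D_{k+1}(y))$ is within $C\delta$ of $\mathcal C$. Let $V_{\mathcal C}$ be the part of $V$ formed by the directions within $\delta$ of some plane of $\mathcal C$. By \eqref{interlace},
\[
Vf(x)=V_{\mathcal C}(f\chi_{U_{\mathcal C}})(x)+O(M\theta)\qquad(x\in X_{\mathcal C}).
\]
The directions of $V_{\mathcal C}$ lie within $O(\delta)$ of one hyperplane, so by \eqref{adm} their number is $\lessapprox(N/t)^\beta$. The $X_{\mathcal C}$ are disjoint and the $U_{\mathcal C}$ have bounded overlap. Theorem \ref{structure} for each $V_{\mathcal C}$ and H\"older's inequality now give \eqref{smallrwt}.
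\end{proof}

\begin{proposition}[Technique, one scale]\label{onescale}
Let $\Omega\in GS_\beta$ and $U_N=\int_{\Sp}\Omega(v)A_v\Delta_N\,dv$. If $p>2$, $\|b\|_{BMO}\le1$ and $0\le k\le m$, then
\[
\|(U_N)_b^k\|_{L^p\to L^p}\lessapprox E_N:=N^{-\beta\Gamma(p)}+N^{m-\beta}.
\]
\end{proposition}

\begin{proof}
Normalize $\|\Omega\|_1=1$ and let $M=\lceil N^\beta\rceil$. Draw $v_1,\dots,v_M$ independently with density $|\Omega|$, and put $c_i=\Omega(v_i)/|\Omega(v_i)|$. Then $U_N=M^{-1}\mathbb EV$.

We first check that, for large $C_0$, the directions are admissible with probability at least $1-N^{-\beta}$. Linear independence holds almost surely. Suppose that at least $n$ of the $v_i$ satisfy $|v_i\cdot\xi|\le2^{-t}$, and choose $n-1$ of these that span the largest volume. Expanding a determinant along the $\xi$-coordinate shows that the others are within $n2^{-t}$ of their span. On the other hand, given any $n-1$ of the vectors, the number of remaining ones within $n2^{-t}$ of their span is binomial. Its mean is $O((N/t)^\beta)$, because $\Omega\in GS_\beta$. Chernoff's inequality and a union bound over the $(n-1)$-tuples and the integers $t\le N$ prove the assertion.

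It remains to show that $\|V_b^k\|\lessapprox ME_N$ for admissible directions, and that $\|V_b^k\|\lessapprox MN^m$ for arbitrary ones. Write $\mathcal M_sf=(\mathcal M|f|^s)^{1/s}$, with $\mathcal M$ the Hardy--Littlewood maximal operator. The kernel of $V$ is $O(M2^{-N}|x|^{-n-1})$ for $|x|\ge3$. So on a unit cube $Q$,
\[
|V_b^k(f\chi_{(9Q)^c})|\lesssim M2^{-N}(1+|b-b_Q|)^k\inf_Q\mathcal M_2f,
\]
which is negligible. We are left with $\chi_QV_b^k\chi_{9Q}$.

By the John--Nirenberg inequality, $9Q$ is the disjoint union of sets $Y_t$, $t=1,2,4,\dots$, with $|b-b_Q|\lesssim t$ on $Y_t$ and $|Y_t|\le2^{-t}$ for $t\ge2$. Expanding the commutator in powers of $b-b_Q$, we bound its local norm by a constant times
\[
\sum_{t,t'}\max\{t,t'\}^k\,\|\chi_{Y_t}V\chi_{Y_{t'}}\|_{L^p\to L^p}.
\]
Put $s=\max\{t,t'\}$. The kernel of $V$ is $O(M2^{2nN})$ in every $L^r$, so each norm in the sum is $O(M2^{2nN-s/p})$. Thus the terms with $s>CN$ are negligible. There are $O(\log^2N)$ other terms, and each is $O(MN^m)$. In the admissible case, Theorem \ref{structure} and Proposition \ref{small} show that each is
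\[
\lessapprox s^k(N/s)^{\beta(1-\Gamma(p))}\lesssim N^{\beta(1-\Gamma(p))}+N^m\le ME_N .\qedhere
\]
\end{proof}

The summation of the scales follows known lines. We use a decomposition as in \cite{Wa}, and sharp function estimates as in \cite{Se} and in Str\"omberg's argument in \cite{Ja}.

\begin{proof}[Proof of Theorem \ref{commutator}]
By duality and interpolation we may assume $p>2$. Let $\|b\|_{BMO}\le1$, and let $U_{N,l}$ be $U_N$ dilated to the scale $2^l$. Then
\[
T_\Omega=T_0+\sum_{N=1,2,4,\dots}\ \sum_{l\in\Z}U_{N,l}.
\]
Here the kernel of $T_0$ is the sum of the dyadic dilates of a Schwartz function with integral zero. Since $\Omega\in GS_\beta$, the multiplier of $U_{N,l}$ is $O(N^{-\beta})$. It is supported where $2^N\le2^l|\xi|\le2^{2N+1}$. So the series converges strongly on $L^2$, and the commutators converge weakly on test functions.

The operator $T_0$ and the terms with bounded $N$ are Calder\'on--Zygmund operators, for which the commutator theorem is classical. For large $N$, let $T$ be a finite sum of $U_{N,l}$ with $l$ in one residue class modulo $2N$. It suffices to prove
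\begin{equation}\label{class}
\|T_b^k\|_{L^p\to L^p}\lessapprox E_N\qquad(0\le k\le m),
\end{equation}
because the sum of $N^{1+\e}E_N$ over dyadic $N$ converges for small $\e$.

Fix $2<s<p$ and a cube $Q\ni x$ of side $\rho$, and put $F=(b_Q-b)^kf$. The identity
\begin{equation}\label{binom}
TF=\sum_{j=0}^k\binom kj(b_Q-b)^{k-j}T_b^jf
\end{equation}
shows that the mean of $|T_b^kf-TF|$ over $Q$ is $O(\sum_{j<k}\mathcal M_s(T_b^jf)(x))$. The kernel of $U_N$ is $O(2^{-N}|y|^{-n-1})$ for $|y|\ge3$, and its gradient is $O(2^{(2n+2)N}(1+|y|)^{-n-1})$. We split $TF$ into three parts.
\begin{enumerate}[(a)]
\item The terms with $2^l\le\rho$. We use Plancherel's theorem for $F\chi_{9Q}$ and the kernel bound for the rest of $F$. The mean of the modulus of their sum over $Q$ is $O(N^{-\beta}\mathcal M_sf(x))$.
\item The terms with $2^l\ge2^{(2n+4)N}\rho$. Their total oscillation on $Q$ is
\[
\lesssim\sum_l2^{(2n+2)N}2^{-l}\rho\,\log^k(2^l/\rho)\,\mathcal M_sf(x)\lesssim2^{-N}\mathcal M_sf(x).
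\]
\item The $O(1)$ remaining terms. To these we apply \eqref{binom} with $U_{N,l}$ in place of $T$.
\end{enumerate}
For the Fefferman--Stein sharp function we obtain
\begin{equation}\label{sharp}
(T_b^kf)^\sharp\lesssim N^{-\beta}\mathcal M_sf+\sum_{j<k}\mathcal M_s(T_b^jf)+\sum_{j\le k}\sup_l\mathcal M_s\big((U_{N,l})_b^jf\big).
\end{equation}

Write $U_{N,l}=U_{N,l}\Pi_l$, where the $\Pi_l$ are smooth cutoffs to disjoint annuli. The sums $\sum_l\pm\Pi_l$ are Calder\'on--Zygmund operators, uniformly in $N$ and in the signs. The classical commutator theorem, Khintchine's inequality and $p\ge2$ give $\sum_l\|(\Pi_l)_b^if\|_p^p\lesssim\|f\|_p^p$. By the Leibniz rule
\[
(U_{N,l})_b^j=\sum_{i=0}^j\binom ji(U_{N,l})_b^{j-i}(\Pi_l)_b^i
\]
and Proposition \ref{onescale}, we get $\sum_l\|(U_{N,l})_b^jf\|_p^p\lessapprox E_N^p\|f\|_p^p$. As $T$ has a Schwartz kernel, $T_b^kf\in L^p$. So \eqref{class} follows from \eqref{sharp} by the Fefferman--Stein inequality and induction on $k$.
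\end{proof}

Under the hypotheses of Theorem \ref{main1} or Theorem \ref{main2}(i), the inequality $\beta\Gamma(p)>1$ is the same as $p^*<P_n(\beta)$. This proves the positive parts of both theorems.

\section{Examples and applications}

\subsection{Kernels concentrated near one direction}

We first reduce the negative results to the failure of a uniform bound.

\begin{lemma}\label{baire}
Let $\beta\ge1$, and let $\mathcal X$ be the Banach space of even functions with mean zero in $GS_\beta$ or in $L(\log L)^\beta$. Suppose that $T^m_{\Omega,b}$ is bounded on $L^p$ for all $\Omega\in\mathcal X$ and all real $b\in BMO$. Then $\|T^m_{\Omega,b}\|_{L^p\to L^p}\lesssim\|\Omega\|_{\mathcal X}\|b\|_{BMO}^m$, also for complex $b$.
\end{lemma}

\begin{proof}
Since $\|T_\Omega\|_{L^2\to L^2}\lesssim\|\Omega\|_{\mathcal X}$, each $\langle T^m_{\Omega,b}f,g\rangle$ with $f,g\in C_c^\infty$ is a continuous polynomial in $(\Omega,b)$ of degree $m+1$. By Baire's theorem, those with $\|f\|_p=\|g\|_{p'}=1$ are uniformly bounded on some ball. Polarization gives the result.
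\end{proof}

Let $\delta=e^{-N}$, and write $v'=v/|v|$. Let $\rho_{v,\delta}$ be the uniform probability density on the two caps of radius $\delta$ about $\pm v'$. Put $\Omega_v=\rho_{v,\delta^2}-\rho_{v,\delta}$. The multiplier of $T_{\Omega_v}$ is
\[
\mathfrak m_v(\xi)=\int_{\Sp}\Omega_v(u)\log\frac1{|u\cdot\xi'|}\,du .
\]
It is continuous away from the origin and is $O(N)$. Direct integration shows that
\begin{gather}
\mathfrak m_v=\lambda_N\ \text{ on }v^\perp\setminus\{0\},\qquad|\mathfrak m_v(\xi)|\lesssim\delta^{1/2}\ \text{ if }|v'\cdot\xi'|\ge\delta^{1/2},\label{mv}\\
\int_{\Sp}|\Omega_v(u)|\log^\beta\frac e{|u\cdot\xi'|}\,du\lesssim\min\Big\{N,\log\frac e{|v'\cdot\xi'|}\Big\}^\beta,\label{gsv}
\end{gather}
where $\lambda_N=N+O(1)$ does not depend on $v$.

We shall use de Leeuw's transference argument, as in \cite{GHR}. Let $\Omega$ be a finite combination of the $\Omega_v$, and let $\widetilde T$ be the operator on $\mathbb T^n$ with the same multiplier. Let $b$ be bounded and periodic, and suppose that $f,bf,\dots,b^mf$ are smooth periodic functions with mean zero. For any such function $h$ and $\phi\in C_c^\infty$,
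\[
\|T_\Omega(h\phi(\cdot/R))-(\widetilde Th)\phi(\cdot/R)\|_2=o(R^{n/2})\qquad(R\to\infty).
\]
Pairing with $g\phi(\cdot/R)$ for periodic $g$, we obtain
\begin{equation}\label{transfer}
\|\widetilde T_b^mf\|_{L^p(\mathbb T^n)}\lesssim\|T^m_{\Omega,b}\|_{L^p\to L^p}\|f\|_{L^p(\mathbb T^n)}.
\end{equation}
For even $\Omega$, the transpose of $T^m_{\Omega,b}$ is $\pm T^m_{\Omega,b}$. So its norms on $L^p$ and $L^{p'}$ are equal, and they dominate its norm on $L^2$.

\begin{proof}[Proof of Theorem \ref{main2}(ii)]
Take $\Omega=\Omega_{e_1}$, whose norm in $L(\log L)^\beta$ is $O(N^\beta)$, and
\[
b(x)=e^{2\pi ix_1}\min\Big\{\frac N4,\ \log\frac1{\operatorname{dist}(x_2,\Z)}\Big\}.
\]
The second factor has bounded $BMO$ norm, and its mean over a cube of side $\ell$ is $O(\log(e+1/\ell))$. Hence $\|b\|_{BMO}\lesssim1$.

Let $f$ be the periodization of $f_0(e^{N/4}x_2)$, where $f_0\in C_c^\infty(-1,1)$ is odd and nonzero. Then $\widetilde Tf=\lambda_Nf$. For $1\le k\le m$ we have $b^kf=(N/4)^ke^{2\pi ikx_1}f$. By \eqref{mv} and the rapid decay of $\widehat f$ beyond the frequency $e^{N/4}$, $\|\widetilde T(b^kf)\|_\infty\lesssim N^ke^{-N/2}$. Therefore
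\[
\widetilde T_b^mf=\lambda_Nb^mf+O(N^me^{-N/2}),\qquad\|f\|_2\sim e^{-N/8}.
\]
By \eqref{transfer}, $\|T^m_{\Omega,b}\|_{L^2\to L^2}\gtrsim N^{m+1}$. Since $\beta<m+1$, Lemma \ref{baire} gives a pair $(\Omega,b)$ whose commutator is unbounded on $L^2$, and hence on every $L^p$.
\end{proof}

\begin{corollary}
The power $m+1$ in Theorem D cannot be lowered. In particular, there are $\Omega\in L\log L(\Sp)\subset H^1(\Sp)$ and $b\in BMO$ such that $T_\Omega$ is bounded on every $L^p$ and $[b,T_\Omega]$ is bounded on none.
\end{corollary}

\subsection{Kernels concentrated near rational directions}

For $m=0$, the first construction below recovers the result of \cite{GHR}. The second recovers the exponent of \cite{Ho} when $n=2$, and gives a smaller one when $n\ge3$.

\begin{proposition}\label{examples}
Let $n\ge2$, $m\ge0$, $\beta>1$ and $p^*>P_n(\beta)$. Then $T^m_{\Omega,b}$ is unbounded on $L^p$ for some even $\Omega\in GS_\beta$ and some real $b\in BMO$.
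\end{proposition}

\begin{proof}
We may assume $p>2$. The hypothesis says that $\beta\min\{1/2+1/p,\,q/p\}<1$.

Let $M\sim N^\beta$ be prime. Let $v_1,\dots,v_M\in\Z^n$ have length at most $M^C$, with any $n$ of them independent. Put $\Omega=M^{-1}\sum_jc_j\Omega_{v_j}$, where $c_j=\pm1$. The determinants of the $v_j$ are nonzero integers. So for a suitable $C'$ and every $\xi\ne0$, we have $|v_j'\cdot\xi'|\ge M^{-C'}$ with at most $n-1$ exceptions. By \eqref{gsv}, $\|\Omega\|_{GS_\beta}\lesssim\log^\beta N$.

Let $f$ be a trigonometric polynomial with mean zero and degree at most $M^C$. Let $\mathcal P_jf(x)=\int_0^1f(x+tv_j)\,dt$, which keeps the frequencies in $v_j^\perp$. Choose $\zeta\in\Z^n$, of length polynomial in $M$, with $|v_j\cdot\zeta|>|v_j\cdot\xi|$ for all $j$ and all frequencies $\xi$ of $f$. Put $b(x)=e^{2\pi i\zeta\cdot x}$. For $1\le k\le m$, no frequency of $b^kf$ lies in any $v_j^\perp$. So \eqref{mv} gives
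\[
\widetilde T_b^mf=\frac{\lambda_N}Mb^m\sum_jc_j\mathcal P_jf+O(e^{-N/3}\|f\|_1).
\]
We make two choices.

First, let $v_j=(-j,1,j^2,\dots,j^{n-1})$ and $f=\sum_jc_je^{2\pi i(x_1+jx_2)}$, with signs such that $\|f\|_p\lesssim M^{1/2}$. Then $\sum_jc_j\mathcal P_jf$ is a modulated Dirichlet kernel, of norm $\gtrsim M^{1-1/p}$. By \eqref{transfer},
\[
\|T^m_{\Omega,b}\|_{L^p\to L^p}\gtrsim NM^{-1/2-1/p}.
\]

Second, we use the lattice vectors of \cite{BHPT}. By the pigeonhole principle, some nonzero multiple of $(1,j,\dots,j^{n-1})$ modulo $M$ has a representative $v_j\in\Z^n$ with $|v_j|\lesssim R:=M^{1-1/n}$. Any $n$ of these are independent modulo $M$, and hence over $\R$. Let $c_j=1$ and $f=F-1$, where $F$ is the product Fej\'er kernel of degree $D$.

The function $\mathcal P_jF\ge0$ has mass $\gtrsim1$ on the $C/D$-neighbourhood of the closed curve $\R v_j\subset\mathbb T^n$. This set has measure $O(RD^{1-n})$. By positivity and H\"older's inequality,
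\[
\Big\|\sum_j\mathcal P_jF\Big\|_{p'}\ge\Big(\sum_j\|\mathcal P_jF\|_{p'}^{p'}\Big)^{1/p'}\gtrsim M^{1/p'}(D^{n-1}/R)^{1/p}.
\]
Take $D^{n-1}$ to be about a large constant times $MR$, so that the left side is at least $2M$. Then $\|\sum_j\mathcal P_jf\|_{p'}\ge M$, while $\|f\|_{p'}\lesssim D^{n/p}\sim M^{q/p}$. Thus
\[
\|T^m_{\Omega,b}\|_{L^p\to L^p}=\|T^m_{\Omega,b}\|_{L^{p'}\to L^{p'}}\gtrsim NM^{-q/p}.
\]

One of the two lower bounds is a positive power of $N$. Lemma \ref{baire} completes the proof.
\end{proof}

This also completes the proofs of Theorems \ref{main1} and \ref{main2}.

\subsection{$BMO$ and commutators}

We return to the question from which we started.

\medskip
{\bf Theorem E} (cf. \cite{Hy}).\quad{\it Let $0\ne\Omega\in L^1(\Sp)$ and $b\in L^1_{\rm loc}(\R^n)$. Suppose that $|\langle[b,T_\Omega]f,g\rangle|\le A\|f\|_p\|g\|_{p'}$ for all bounded $f,g$ with disjoint compact supports. Then $\|b\|_{BMO}\lesssim A$.}

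\medskip
Combining it with Theorem \ref{main2}, we obtain the following.

\begin{corollary}
Let $n\ge2$, $\beta>2$ and $\beta\ge n/q$, and let $0\ne\Omega\in GS_\beta$. If $p^*<(2n-1)\beta/(n-1)$, then the following are equivalent for $b\in L^1_{\rm loc}(\R^n)$:
\begin{enumerate}[(1)]
\item $b\in BMO(\R^n)$;
\item $[b,T_\Omega]$ is bounded on $L^p(\R^n)$.
\end{enumerate}
Moreover, $\|[b,T_\Omega]\|_{L^p\to L^p}\sim\|b\|_{BMO}$. The equivalence fails for some $\Omega\in GS_\beta$ if $1\le\beta<2$ or if $p^*>(2n-1)\beta/(n-1)$.
\end{corollary}

\begin{remark}
Proposition \ref{examples} needs no lower bound on $\beta$ in terms of $n$. The restriction $\beta\ge n/q$ in the positive results comes from the factor $(M/r)^\nu$ in \eqref{goal}. The full range in dimension $n$ would follow from \eqref{goal} with $\nu=1/(n-1)$, which is the value obtained here for $n=3$.
\end{remark}

\end{document}
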